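\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\inner}[2]{\langle{#1},{#2}\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\normq}[1]{{\|#1\|}^2}
\newcommand{\tos}{\rightrightarrows}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Duality maps without smooth norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Marques Alves and Svaiter described the maximal monotone operators of
  type NI by an inequality for the conjugates of their convex
  representations. We use this description to construct such operators
  in spaces where subdifferentials with the same properties need not
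  exist.

  We prove that a Banach space is Asplund if, and only if, it carries a
  continuous coercive operator of type NI. This operator can be chosen
  to satisfy the defining relations of the duality map up to a factor
  $1+\varepsilon$, although the space may have no G\^ateaux smooth
  renorming. The Asplund spaces are also exactly those in which every
  operator of type NI has continuous, single-valued regularizations of
  Moreau--Yosida form within the class NI.

  By a related construction we characterize the Banach spaces on which
  all maximal monotone operators are generically single-valued. It is
  enough to test operators of type NI.
\end{abstract}

\section{Introduction}

Throughout, $X$ is a real Banach space, $X^*$ is its dual, and $X$ is
regarded as a subspace of $X^{**}$. The closed unit ball $B_{X^*}$ always
carries the weak$^*$ topology. The two duality products are written
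\[
 \pi(x,x^*)=\inner{x}{x^*},\qquad \pi_*(x^*,x^{**})=\inner{x^*}{x^{**}},
\]
and distances in $X\times X^*$ refer to the norm
$(\normq{x}+\normq{x^*})^{1/2}$. The Fenchel conjugate of a function $h$
is $h^*$. A map $J:X\to X^*$ is called \emph{continuous} when it is
norm-to-norm continuous, and \emph{coercive} when
$\inner{x}{Jx}/\norm{x}\to\infty$ as $\norm{x}\to\infty$.

We identify an operator $T:X\tos X^*$ with its graph. It is
\emph{monotone} when $\inner{x-y}{x^*-y^*}\geq0$ for any two of its
points, and \emph{maximal monotone} when, in addition, it has no proper
monotone extension. In that case its Fitzpatrick family $\F_T$
\cite{Fitz} consists of the lower semicontinuous convex functions
$h\geq\pi$ on $X\times X^*$ that equal $\pi$ on $T$. Its Gossez
extension \cite{Gos71} is
\[
 \widetilde T=\{(x^{**},x^*)\in X^{**}\times X^*\;|\;
 \inner{x^*-y^*}{x^{**}-y}\geq0\quad\forall (y,y^*)\in T\}.
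\]
Following Simons \cite{Sim96}, we say that $T$ is of \emph{type NI} if it
is maximal monotone and
\[
 \inf_{(y,y^*)\in T}\inner{x^*-y^*}{x^{**}-y}\leq0,\qquad
 \forall (x^*,x^{**})\in X^*\times X^{**}.
\]
This class coincides with Gossez's type (D) \cite{MAS10}, and much of the
reflexive theory extends to it. Some restriction of this kind is needed:
Yang \cite{Yang} and Bo\c t \cite{Bot} recently gave counterexamples to
the sum theorem for general maximal monotone operators.

We will use three known facts.
\begin{enumerate}
\item[(F1)] If $T$ is of type NI, then $h^*\geq\pi_*$ for all
  $h\in\F_T$. Conversely, if $h$ is convex, $h\geq\pi$ and
  $h^*\geq\pi_*$, then
  $\{(x,x^*)\;|\;h^*(x^*,x)=\inner{x}{x^*}\}$ is of type NI.
\item[(F2)] If $T$ is of type NI, $(x,x^*)\in X\times X^*$ and $\eta>0$,
  then
  \[
  \inf_{(y,y^*)\in T}\ \frac{1}{2\eta}\normq{y-x}
  +\frac{\eta}{2}\normq{y^*-x^*}+\inner{y-x}{y^*-x^*}=0.
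  \]
\item[(F3)] Subdifferentials of proper lower semicontinuous convex
  functions are of type NI. So is the sum of two operators of type NI
  when one of them has domain $X$.
\end{enumerate}
The first two are due to Marques Alves and Svaiter. For (F1), combine
\cite[Theorem 1.2]{MAS09} with \cite[Corollary 4.4]{MAS08}. For (F2),
combine the same theorem with \cite[Theorem 3.4]{MAS08} and rescale the
norm; Simons calls this property quasidensity \cite{Sim24}. For (F3) see
\cite{Gos71,VZ}.

The basic tool of the reflexive theory is a single-valued continuous
duality map, which is obtained by renorming. With it, Brezis, Crandall
and Pazy's version \cite{BCP} of the Moreau--Yosida regularization
approximates any maximal monotone operator by continuous monotone maps.
Marques Alves and Svaiter \cite{MAS11} extended the regularization to
operators of type (D) in arbitrary Banach spaces. There it is in general
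multivalued, as the duality map is.

The duality map is single-valued and continuous exactly when the norm is
Fr\'echet smooth. By a theorem of Ekeland and Lebourg \cite{EL}, $X$ is
then an \emph{Asplund space}. This means that separable subspaces of $X$
have separable duals or, equivalently, that every nonempty subset of
$B_{X^*}$ has nonempty relatively open subsets of arbitrarily small norm
diameter \cite{Phelps}. The converse was a long-standing problem, which
Haydon \cite{Hay} settled by constructing an Asplund space with no
equivalent G\^ateaux smooth norm. So renorming cannot supply the basic
tool in all Asplund spaces.

Our first theorem shows that the converse becomes true when derivatives
of norms are replaced by operators of type NI. For $\varepsilon\geq0$ let
\[
 D_\varepsilon=\{(u^{**},x^*)\in X^{**}\times X^*\;|\;
 \inner{x^*}{u^{**}}\geq\normq{x^*},\ \
 \norm{u^{**}}\leq(1+\varepsilon)\norm{x^*}\}.
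\]
The trace of $D_0$ on $X\times X^*$ is the duality map.

Our second theorem concerns the points where a monotone operator is
single-valued. Call a set-valued map \emph{generically single-valued} if
the set of points at which it has more than one value is meager. Maximal
monotone operators have this property on the interior of their domain if
$X$ is separable (Zarantonello \cite{Zar}), Asplund (Kenderov
\cite{Ken}), or G\^ateaux smooth (Preiss, Phelps and Namioka \cite{PPN}).
A necessary condition is that $X$ be \emph{weak Asplund}, that is, that
subdifferentials of continuous convex functions be generically
single-valued.

Stegall \cite{Ste} gave a general sufficient condition. An \emph{usco}
is an upper semicontinuous map with nonempty compact values, and it is
\emph{minimal} if it contains no other usco. Stegall's condition asks
that all minimal uscos from Baire spaces into $B_{X^*}$ be generically
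single-valued; see \cite{Fab}. Kalenda \cite{Kal} showed, under
additional set-theoretic assumptions, that a weak Asplund space can fail
it. We prove that, once the weight of the Baire space is bounded by the
density of $X$, the condition is both necessary and sufficient for
monotone operators.

Here are the two results. Neither uses additional set-theoretic axioms.

\begin{theorem}
  \label{th:1}
  For a real Banach space $X$, the following are equivalent:
  \begin{enumerate}
  \item $X$ is an Asplund space.
  \item There is a continuous coercive map $J:X\to X^*$ of type NI.
  \item For each $\varepsilon>0$ there is a continuous map $J:X\to X^*$
    of type NI whose graph lies in $D_\varepsilon$.
  \item For each $T:X\tos X^*$ of type NI and all
    $\lambda,\varepsilon>0$ there is a continuous map
    $T_\lambda:X\to X^*$ of type NI such that every $x\in X$ has a
    decomposition
    \begin{equation}
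      \label{eq:yosida}
      x=y^{**}+\lambda u^{**},\qquad
      (y^{**},T_\lambda x)\in\widetilde T,\quad
      (u^{**},T_\lambda x)\in D_\varepsilon.
    \end{equation}
  \end{enumerate}
  If $\varepsilon\leq1$, the maps in item 4 satisfy, for $x\in X$ and
  $(y,y^*)\in T$,
  \begin{equation}
    \label{eq:est}
    \begin{gathered}
    \norm{T_\lambda y}\leq(1+\varepsilon)\norm{y^*},\qquad
    \dist((y,y^*),T_\lambda)\leq\sqrt{2\lambda}\,\norm{y^*},\\
    \dist((x,T_\lambda x),T)\leq4\lambda\norm{T_\lambda x}.
    \end{gathered}
  \end{equation}
  In particular their graphs converge to $T$, uniformly on bounded sets,
  as $\lambda\to0$.
\end{theorem}

\begin{theorem}
  \label{th:2}
  For an infinite-dimensional real Banach space $X$ of density $\kappa$,
  the following are equivalent:
  \begin{enumerate}
  \item Every maximal monotone $T:X\tos X^*$ is generically
    single-valued on the interior of its domain.
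  \item Every operator of type NI with domain $X$ is generically
    single-valued.
  \item Every minimal usco from a Baire space of weight at most $\kappa$
    into $B_{X^*}$ is generically single-valued.
  \item $X\times\ell_2(\kappa)$ is a weak Asplund space.
  \end{enumerate}
  These properties pass from $X$ to $X\times X$ and to
  infinite-dimensional closed subspaces.
\end{theorem}

Type NI cannot be omitted from Theorem~\ref{th:1}, because \emph{every}
Banach space carries a continuous coercive monotone map
(Remark~\ref{rm:all}).

Both proofs rest on the identity
\begin{equation}
  \label{eq:tail}
  \sum_\alpha a_\alpha\sum_{\beta\geq\alpha}a_\beta
  =\frac12\Big(\sum_\alpha a_\alpha\Big)^2+\frac12\sum_\alpha a_\alpha^2,
\end{equation}
valid for absolutely summable families indexed by ordinals. For
sequences it expresses the monotonicity of the tail operator. This is a
relative of Gossez's example \cite{Gos72} and a standard source of
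counterexamples; see \cite{Sim24}. We use \eqref{eq:tail} to turn a
well-ordering into strict monotonicity. Two further ideas are borrowed.
Recording a measure by its masses on well-ordered partitions goes back
to Ribarska \cite{Rib}, and the Banach--Mazur game was applied to
monotone operators in \cite{PPN}.

\section{Proofs of the main results}

We will apply the following minimax theorem
\cite[Chapter 6, Section 2]{AE}. Let $A$ be a convex set and $\M$ a
convex subset of a Hausdorff topological vector space. Let
$\Lambda:A\times\M\to\R$ be concave in the first variable, and convex
and lower semicontinuous in the second. If $\Lambda(a,\cdot)$ has compact
sublevel sets for some $a\in A$, then
\[
 \sup_A\,\inf_\M\Lambda=\min_\M\,\sup_A\Lambda.
\]

The operators we need are solution maps of variational inequalities.

\begin{lemma}
  \label{lm:vi}
  Let $\M$ be a nonempty convex subset of a Hausdorff topological vector
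  space $E$. Let $b:E\to X^*$ be linear, $c:\M\to\R$ convex, and $\Gamma$
  a bilinear form on $E$ with $\Gamma(m,m)\geq0$ for all $m\in E$.
  Assume that the functions
  \[
  m\mapsto c(m)+\Gamma(m_0,m)-\inner{x}{bm}\qquad(x\in X,\ m_0\in\M)
  \]
  are lower semicontinuous on $\M$, and that for each $x$ some choice of
  $m_0$ gives compact sublevel sets. Define
  \[
  g(x,x^*)=\inf_{m\in\M,\ bm=x^*}\ \sup_{m'\in\M}\
  \inner{x}{bm'}+c(m)-c(m')+\Gamma(m,m-m').
  \]
  Then $g$ is convex, $g\geq\pi$ and $g^*\geq\pi_*$. The equality
  $g^*(x^*,x^{**})=\inner{x^*}{x^{**}}$ holds if, and only if, $x^*=bm$
  for some $m\in\M$ such that
  \begin{equation}
    \label{eq:vi}
    \inner{b(m'-m)}{x^{**}}\leq c(m')-c(m)+\Gamma(m,m'-m),
    \qquad\forall m'\in\M.
  \end{equation}
  The pairs $(x,bm)$ for which \eqref{eq:vi} holds with $x^{**}=x\in X$
  form an operator of type NI with domain $X$.
\end{lemma}

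\begin{proof}
  The expression in the definition of $g$ is convex in $(x,m)$, so $g$
  is convex. The choice $m'=m$ gives $g\geq\pi$. Exchanging the names of
  $m$ and $m'$, we find that $g^*(x^*,x^{**})$ equals
  \[
  \sup_{x,\,m'}\ \inf_{m}\ \inner{x}{x^*-bm}+\inner{bm'}{x^{**}}
  -c(m')+c(m)-\Gamma(m',m'-m).
  \]
  The minimax theorem applies, and the supremum over $x$ is infinite
  unless $bm=x^*$. Hence, with $\min\emptyset=\infty$,
  \[
  g^*(x^*,x^{**})=\min_{bm=x^*}\ \sup_{m'}\
  \inner{bm'}{x^{**}}-c(m')+c(m)-\Gamma(m',m'-m).
  \]
  Taking $m'=m$ gives $g^*\geq\pi_*$. Equality holds exactly when some
  $m$ with $bm=x^*$ satisfies
  \begin{equation}
    \label{eq:minty}
    \inner{b(m'-m)}{x^{**}}\leq c(m')-c(m)+\Gamma(m',m'-m),
    \qquad\forall m'\in\M.
  \end{equation}
  Now \eqref{eq:vi} implies \eqref{eq:minty} because
  $\Gamma(m'-m,m'-m)\geq0$. For the converse use Minty's argument:
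  replace $m'$ by $m+t(m'-m)$, use the convexity of $c$, divide by $t$
  and let $t\downarrow0$. By (F1), the operator in the statement is of
  type NI.

  Finally, fix $x^{**}=x\in X$ and let $\Lambda(m',m)$ be the left side
  of \eqref{eq:minty} minus its right side. Since $\Lambda(m',m')=0$, we
  have $\sup_{m'}\inf_m\Lambda\leq0$. The minimax theorem then gives a
  solution $m$ of \eqref{eq:minty}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
  We begin with the main implication, $1\Rightarrow4$. Fix
  $T,\lambda,\varepsilon$, and define $\theta>0$ by
  $(1+\theta)^2=1+\varepsilon$.

  Let $K=B_{X^*}$, let $E=C(K)^*$ be the space of Radon measures on $K$
  with its weak$^*$ topology, and let $\M$ be the cone of nonnegative
  measures. Define $b:E\to X^*$ by
  \[
  \inner{x}{bm}=\int_K\inner{x}{z^*}\,dm(z^*).
  \]
  Since $X$ is Asplund, we can exhaust $K$ by repeatedly removing small
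  relatively open sets. This gives, for each $n\geq1$, a decreasing
  transfinite sequence of closed sets $K^n_\alpha$. It starts at $K$,
  takes intersections at limit ordinals and ends at $\emptyset$, and
  each piece $K^n_\alpha\setminus K^n_{\alpha+1}$ has norm diameter at
  most $1/n$. Let $\rho_n(z^*)$ be the index of the piece containing
  $z^*$, and put
  \[
  m^n_\alpha=m(K^n_\alpha\setminus K^n_{\alpha+1}),\qquad m\in E.
  \]
  For $m\in\M$, induction gives
  $m(K\setminus K^n_\alpha)=\sum_{\beta<\alpha}m^n_\beta$. At a limit
  ordinal we use that $m$ is Radon and that $K\setminus K^n_\alpha$ is
  an increasing union of open sets. Consequently every $m\in E$ is
  concentrated on countably many pieces of level $n$, and the family
  $m^n=(m^n_\alpha)_\alpha$ is absolutely summable with sum $m(K)$.

  Define
  \[
  Gm(z^*)=m(K)+\theta\sum_{n\geq1}2^{-n}\,m\big(K^n_{\rho_n(z^*)}\big),
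  \qquad \Gamma(m,m')=\int_K Gm\,dm'.
  \]
  Every $z^*$ has a neighborhood on which $\rho_n\leq\rho_n(z^*)$. So,
  for $m\in\M$, the function $Gm$ is lower semicontinuous. It follows
  that $\Gamma$ is a well-defined bilinear form on $E$, and that
  $\Gamma(m,\cdot)$ is lower semicontinuous on $\M$ when $m\in\M$. Also
  \begin{equation}
    \label{eq:size}
    m(K)m'(K)\leq\Gamma(m,m')\leq(1+\theta)\,m(K)m'(K),
    \qquad m,m'\in\M.
  \end{equation}
  For a signed measure $m$, identity \eqref{eq:tail} gives
  \[
  \Gamma(m,m)=\Big(1+\frac\theta2\Big)m(K)^2
  +\frac\theta2\sum_{n\geq1}2^{-n}\sum_\alpha(m^n_\alpha)^2\geq0.
  \]

  We claim that, for $m_i,m\in\M$,
  \begin{equation}
    \label{eq:kadec}
    \Gamma(m_i-m,m_i-m)\to0\quad\Longrightarrow\quad\norm{bm_i-bm}\to0.
  \end{equation}
  Indeed, fix $n$. The nonnegative families $(m_i)^n$ converge to $m^n$
  coordinatewise, and their sums $m_i(K)$ converge to $m(K)$. Therefore
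  they converge in $\ell_1$. Comparing each piece with one of its points
  we get
  \[
  \norm{bm_i-bm}\leq\norm{(m_i)^n-m^n}_1+\frac{m_i(K)+m(K)}{n}.
  \]
  Letting $i\to\infty$ and then $n\to\infty$ proves \eqref{eq:kadec}.

  Apply Lemma~\ref{lm:vi} with $c=0$ and the form $\lambda\Gamma$. By
  \eqref{eq:size}, the compactness assumption holds as soon as
  $\lambda m_0(K)>\norm{x}$. Let $g$ be the resulting function. If $R>0$,
  $\norm{x}\leq\lambda R$ and $\norm{x^*}\leq R$, let $m$ be the point
  mass of size $R$ at $x^*/R$. Then $bm=x^*$ and
  $\inner{x}{bm'}\leq\lambda\Gamma(m,m')$ for all $m'\in\M$, so
  $g(x,x^*)\leq\lambda(1+\theta)R^2$. Thus $g$ is finite and continuous.

  Take $h\in\F_T$ and define
  \[
  k(x,x^*)=\inf_{y\in X}\ h(y,x^*)+g(x-y,x^*).
  \]
  This function is convex and $k\geq\pi$. Fenchel's duality theorem,
  applied on $X\times X\times X^*$ to $(y,u,z^*)\mapsto h(y,z^*)$ and to
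  the continuous function $(y,u,z^*)\mapsto g(u,z^*)$, yields
  \[
  k^*(x^*,x^{**})=\min_{y^{**}\in X^{**}}\
  h^*(x^*,y^{**})+g^*(x^*,x^{**}-y^{**}).
  \]
  Both $h^*$ and $g^*$ majorize $\pi_*$, hence so does $k^*$. By (F1),
  \[
  T_\lambda=\{(x,x^*)\;|\;k^*(x^*,x)=\inner{x}{x^*}\}
  \]
  is of type NI.

  Let $(x,x^*)\in T_\lambda$. The formula for $k^*$ and
  Lemma~\ref{lm:vi} give a decomposition $x=y^{**}+\lambda u^{**}$ and a
  measure $m\in\M$ with $bm=x^*$ such that
  \begin{equation}
    \label{eq:wit}
    h^*(x^*,y^{**})=\inner{x^*}{y^{**}},\qquad
    \inner{b(m'-m)}{u^{**}}\leq\Gamma(m,m'-m)\quad\forall m'\in\M.
  \end{equation}
  Since $h=\pi$ on $T$, the first relation implies
  $(y^{**},x^*)\in\widetilde T$. In the second, take $m'=0$, then
  $m'=2m$, and then $m'$ equal to $m$ plus a unit point mass. With
  $t=m(K)\geq\norm{x^*}$ we obtain
  \[
  \inner{x^*}{u^{**}}=\Gamma(m,m)\geq t^2,\qquad
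  \norm{u^{**}}\leq(1+\theta)t.
  \]
  These inequalities force $t\leq(1+\theta)\norm{x^*}$. Hence
  $(u^{**},x^*)\in D_\varepsilon$, and we have the decomposition
  \eqref{eq:yosida}. That decomposition implies, for all $(y,y^*)\in T$,
  \begin{equation}
    \label{eq:basic}
    \inner{x-y}{x^*-y^*}\geq\lambda\inner{x^*-y^*}{u^{**}}
    \geq\lambda\norm{x^*}\big(\norm{x^*}-(1+\varepsilon)\norm{y^*}\big).
  \end{equation}
  Fixing $(y,y^*)$, we see that $T_\lambda$ is bounded on bounded sets.

  Now take two points $(x_i,x_i^*)\in T_\lambda$, $i=1,2$, with
  $y_i^{**},u_i^{**},m_i$ as in \eqref{eq:wit}. Convexity of $h^*$ and
  the inequality $h^*\geq\pi_*$ at the midpoint give
  $\inner{x_1^*-x_2^*}{y_1^{**}-y_2^{**}}\geq0$. Test each of the two
  variational inequalities with the other measure and add. The result is
  \[
  \inner{x_1-x_2}{x_1^*-x_2^*}\geq\lambda\,\Gamma(m_1-m_2,m_1-m_2).
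  \]
  Together with \eqref{eq:kadec} and the boundedness just proved, this
  shows that $T_\lambda$ is single-valued and continuous on its domain.

  It remains to find that domain. Let $x\in X$ and $(y,y^*)\in T$. The
  number $C=k(x,y^*)-\inner{x}{y^*}$ is finite, and the Fenchel--Young
  inequality gives $\inner{z-x}{z^*-y^*}\geq-C$ for all
  $(z,z^*)\in T_\lambda$. By (F2), for each $\eta>0$ there is
  $(z,z^*)\in T_\lambda$ with $\normq{z-x}\leq2\eta(C+1)$. As
  $\eta\to0$, these $z^*$ stay bounded. If $x^*$ is a weak$^*$ cluster
  point of them, then $(x,x^*)\in T_\lambda$ by maximality. This proves
  item 4.

  For $4\Rightarrow3$, take $\lambda=1$ and $T=\{0\}\times X^*$. This
  operator is of type NI and $\widetilde T=T$, so $u^{**}=x$ in
  \eqref{eq:yosida}. For $3\Rightarrow2$, note that a map with graph in
  $D_\varepsilon$ satisfies
  $\inner{x}{Jx}\geq(1+\varepsilon)^{-2}\normq{x}$.

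  Next we prove $2\Rightarrow1$. Let $Y$ be a separable closed subspace
  of $X$. By (F3), the operator $y\mapsto Jy+Y^\perp$, with domain $Y$,
  is of type NI. Fix $x^*\in X^*$. By (F2), for each $\eta>0$ there are
  $y\in Y$ and $y^*\in Jy+Y^\perp$ with
  \[
  \frac\eta2\normq{y^*-x^*}+\inner{y}{y^*-x^*}<1.
  \]
  In particular $\inner{y}{Jy}<1+\norm{x^*}\norm{y}$, so coercivity
  bounds $\norm{y}$ independently of $\eta$. Hence $y^*\to x^*$ as
  $\eta\to\infty$. The restrictions to $Y$ of the functionals in the
  separable set $J(Y)$ are therefore dense in $Y^*$, and $X$ is Asplund.

  Finally we derive \eqref{eq:est} from \eqref{eq:basic}, assuming
  $\varepsilon\leq1$. The first estimate is the case $x=y$. The last
  member of \eqref{eq:basic} is at least $-\lambda\normq{y^*}$, so (F2)
  for $T_\lambda$, with $\eta=1$, gives the second. The middle member is
  at least $-2\lambda\norm{x^*}\norm{x^*-y^*}$, so (F2) for $T$ gives
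  the third.
\end{proof}

\begin{remark}
  \label{rm:all}
  Let $X$ be any Banach space, and enumerate $B_{X^*}$ by ordinals as
  $(z^*_\alpha)$. Let $Q_\alpha(x)$ be the supremum of $0$ and the
  numbers $\inner{x}{z^*_\beta}$, $\beta<\alpha$, and put
  \[
  a_\alpha(x)=Q_{\alpha+1}(x)-Q_\alpha(x),\qquad
  Jx=\sum_\alpha a_\alpha(x)z^*_\alpha.
  \]
  The $a_\alpha$ are continuous and nonnegative, with sum $\norm{x}$.
  Hence $x\mapsto(a_\alpha(x))$ is continuous into $\ell_1$, and $J$ is
  continuous. Moreover
  $\inner{x}{z^*_\alpha}\leq\sum_{\beta\leq\alpha}a_\beta(x)$, with
  equality when $a_\alpha(x)>0$. Writing
  $d_\alpha=a_\alpha(x)-a_\alpha(y)$ and using \eqref{eq:tail}, we get
  \[
  \inner{x-y}{Jx-Jy}\geq\sum_\alpha d_\alpha\sum_{\beta\leq\alpha}d_\beta
  \geq\frac12(\norm{x}-\norm{y})^2.
  \]
  So $J$ is monotone and coercive.
\end{remark}

For Theorem~\ref{th:2} we recall some standard facts about uscos with
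values in compact Hausdorff spaces \cite[Chapter 3]{Fab}. Every usco
contains a minimal one. An usco $F$ is minimal if, and only if,
\begin{enumerate}
\item[(M)] whenever $U$ and $W$ are open and $F(U)\cap W\neq\emptyset$,
  there is a nonempty open $V\subset U$ with $F(V)\subset W$.
\end{enumerate}
In particular, continuous images of minimal uscos are minimal.

In the Banach--Mazur game two players alternately choose a decreasing
sequence of nonempty open sets. If the second player can ensure that the
intersection misses a given set, then that set is meager \cite{Oxt}.

The next lemma transfers the multivaluedness of an abstract usco to a
maximization problem on $X$.

\begin{lemma}
  \label{lm:tree}
  Let $X$ have density $\kappa$ and fail item 3 of Theorem~\ref{th:2}.
  Let $(X_\alpha)_{\alpha<\kappa}$ be an increasing family of closed
  subspaces with dense union, let $e_\alpha\in X_{\alpha+1}$ have norm
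  at most $2$, and let $j:X\to c_0(\kappa)$ be $2$-Lipschitz. Assume
  that, for $t>0$,
  \begin{enumerate}
  \item[(a)] $j_\alpha(x)=0$ and $j_\alpha(x+te_\alpha)=t$ when
    $x\in X_\alpha$;
  \item[(b)] $|j_\beta(x+te_\alpha)|\leq t/2$ when $x\in X_\beta$ and
    $\beta<\alpha$.
  \end{enumerate}
  Then there is a nonempty set $\Sigma$ of pairs
  $(z^*,\nu)\in B_{X^*}\times\ell_1(\kappa)$, with $\nu\geq0$ and
  $\norm{\nu}_1\leq1$, that has the following property. Put
  \[
  f(x,u)=\sup_{(z^*,\nu)\in\Sigma}\ \inner{x}{z^*}
  +\sum_\alpha\nu_\alpha u_\alpha^2,\qquad x\in X,\ u\in c_0(\kappa),
  \]
  and let $N$ be the set of $x$ for which the supremum defining
  $f(x,j(x))$ is attained at two different pairs with the same $\nu$.
  Then $N\cap O$ is nonmeager for every nonempty open $O\subset X$.
\end{lemma}

\begin{proof}
  Open sets in this proof are nonempty. Take a minimal usco
  $F:Z\tos B_{X^*}$, where $Z$ has a base $\mathcal B$ of size at most
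  $\kappa$, whose set $Z_0$ of points of multivaluedness is nonmeager.
  By the Banach category theorem we may replace $Z$ by an open subset
  and assume that $Z_0\cap U$ is nonmeager for every open $U$.

  Fix an ultrafilter $\mathcal U$ on $\kappa$ all of whose members have
  cardinality $\kappa$. For open $U\subset Z$ put
  \[
  s_U(x)=\sup_{z^*\in F(U)}\inner{x}{z^*},\qquad
  \ell(U)=\lim_{\alpha\to\mathcal U}s_U(e_\alpha).
  \]
  Given $U$, $x$ and $\eta>0$, there is an open $U'\subset U$ such that
  \begin{equation}
    \label{eq:shrink}
    \begin{array}{ll}
    \inner{x}{z^*}>s_U(x)-\eta&\mbox{for all }z^*\in F(U'),\\[.2em]
    \ell(V)>\ell(U')-\eta&\mbox{for all open }V\subset U'.
    \end{array}
  \end{equation}
  To see this, use (M) to obtain the first line. Then pass to an open
  subset on which the bounded function $\ell$ is within $\eta$ of its
  infimum over all open subsets.

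  \medskip\noindent\emph{The tree.}
  We construct a tree with root $-1$ whose other nodes are the ordinals
  $\alpha<\kappa$. Its order is written $\preceq$. Start with
  $U_{-1}=Z$ and $w_{-1}=1$. At stage $\alpha$ we choose a parent
  $\beta<\alpha$ and an open set $U_\alpha\subset U_\beta$, and we set
  \[
  w_\alpha=\frac{w_\beta}{2},\qquad
  q_\alpha(x)=\sum_{-1\prec\xi\preceq\alpha}w_\xi\,j_\xi(x)^2,\qquad
  \phi_\alpha=s_{U_\alpha}+q_\alpha.
  \]
  For the root, $q_{-1}=0$ and $\phi_{-1}=s_Z$. Whatever the choices,
  each $\phi_\alpha$ is $(1+8R)$-Lipschitz on the ball of radius $R$
  about $0$, and
  \begin{equation}
    \label{eq:path}
    \phi_\xi(x)\leq\phi_\beta(x)
    +w_\beta\max_{\beta\prec\zeta\preceq\xi}j_\zeta(x)^2
    \qquad\mbox{if }\beta\prec\xi.
  \end{equation}
  We also choose $x_\alpha\in X_{\alpha+1}$ and positive numbers
  $\mu_\alpha,r_\alpha,\eta_\alpha$ such that
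  \begin{enumerate}
  \item[(i)] $\phi_\alpha(x_\alpha)\geq\phi_\xi(x_\alpha)+\mu_\alpha$
    for all nodes $\xi<\alpha$;
  \item[(ii)] $r_\alpha\leq1$,
    $\ (9+8\norm{x_\alpha})r_\alpha\leq\mu_\alpha/2$ and
    $\eta_\alpha<w_\alpha r_\alpha^2/128$;
  \item[(iii)] \eqref{eq:shrink} holds with $U=U'=U_\alpha$,
    $x=x_\alpha$ and $\eta=\eta_\alpha$.
  \end{enumerate}
  Let $B_\alpha$ be the closed ball with center $x_\alpha$ and radius
  $r_\alpha$. However the construction continues, we will have
  \begin{equation}
    \label{eq:lead}
    \phi_\xi\leq\phi_\alpha\ \mbox{ on }B_\alpha,
    \qquad\mbox{unless }\alpha\preceq\xi.
  \end{equation}
  Indeed, suppose $\alpha\not\preceq\xi$, and let $\beta$ be the last
  node smaller than $\alpha$ on the path to $\xi$. The later nodes
  $\zeta$ of this path exceed $\alpha$, so $j_\zeta(x_\alpha)=0$ by (a).
  Thus $\phi_\xi(x_\alpha)\leq\phi_\beta(x_\alpha)
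  \leq\phi_\alpha(x_\alpha)-\mu_\alpha$. The Lipschitz bound and (ii)
  now give \eqref{eq:lead}.

  The stages serve \emph{requests} of two kinds. Fix a dense subset $D$
  of $\bigcup_\alpha X_\alpha$ of size $\kappa$. A request of the first
  kind is a triple $(y,t,\gamma)$ with $y\in D$, $t\in(0,1]$ rational
  and $\gamma<\kappa$. It is admissible at $\alpha$ if $y\in X_\alpha$
  and $\gamma<\alpha$. A request of the second kind is a pair
  $(\beta,U)\in\kappa\times\mathcal B$. It is admissible at $\alpha$ if
  \[
  \beta<\alpha,\qquad U\subset U_\beta,\qquad
  s_U(e_\alpha)>s_{U_\beta}(e_\alpha)-\eta_\beta.
  \]
  Well-order the requests in type $\kappa$. Stage $\alpha$ serves the
  first admissible request not yet served. If there is none, it proceeds
  as for the first kind with $y=0$ and $t=1$. A request has fewer than
  $\kappa$ predecessors, so it is served whenever it is admissible at
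  $\kappa$ many stages.

  In both cases we will find $y\in X_\alpha$, $t\in(0,1]$, a node
  $\beta<\alpha$ and an open $U\subset U_\beta$ such that
  $x=y+te_\alpha$ satisfies
  \begin{equation}
    \label{eq:gain}
    s_U(x)+q_\beta(x)+\frac{w_\beta t^2}{2}
    >\sigma:=\sup_{\xi<\alpha}\phi_\xi(x).
  \end{equation}

  For the first kind, $y$ and $t$ are given. Since $j(x)\in c_0(\kappa)$,
  there is $n\geq0$ such that $j_\zeta(x)^2\leq t^2/8$ for all
  $\zeta<\alpha$ with $w_\zeta<2^{-n}$. Choose $\xi<\alpha$ with
  $\phi_\xi(x)>\sigma-2^{-n}t^2/8$, and let $\beta$ be the last node on
  the path to $\xi$ with $w_\beta\geq2^{-n}$. By \eqref{eq:path},
  $\phi_\beta(x)>\sigma-w_\beta t^2/4$. So \eqref{eq:gain} holds with
  $U=U_\beta$.

  For the second kind, $\beta$ and $U$ are given. Take $y=x_\beta$ and
  $t=r_\beta/4$, so that $x\in B_\beta$. From \eqref{eq:lead},
  \eqref{eq:path} and (b) we get
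  $\sigma\leq\phi_\beta(x)+w_\beta t^2/4$. On the other hand, (iii),
  admissibility and the sublinearity of $s_{U_\beta}$ give
  \[
  s_U(x)\geq s_{U_\beta}(x_\beta)-\eta_\beta+t\,s_U(e_\alpha)
  \geq s_{U_\beta}(x)-2\eta_\beta.
  \]
  By (ii), $2\eta_\beta<w_\beta t^2/4$, and \eqref{eq:gain} follows.

  To finish stage $\alpha$, make $\beta$ the parent of $\alpha$, put
  $x_\alpha=x$, and let $2\mu_\alpha$ be the difference between the two
  sides of \eqref{eq:gain}. Choose $r_\alpha\leq t$ and
  $\eta_\alpha\leq\mu_\alpha$ satisfying (ii). Let $U_\alpha$ be the set
  $U'$ given by \eqref{eq:shrink} for $U$, $x$ and $\eta_\alpha$. Then
  (iii) holds, and so does (i), because $j_\alpha(x)=t$.

  The finished tree has three properties.
  \begin{enumerate}
  \item[(P1)] For every open $O\subset X$ and $\gamma<\kappa$ there is
    $\alpha>\gamma$ with $B_\alpha\subset O$.
  \item[(P2)] For every ordinal $\beta<\kappa$ and open
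    $V\subset U_\beta$, some child $\alpha$ of $\beta$ has
    $U_\alpha\subset V$, $B_\alpha\subset B_\beta$ and
    $r_\alpha\leq r_\beta/4$.
  \item[(P3)] If $0\leq\alpha<\beta$ and $x_\beta\in B_\alpha$, then
    $\alpha\prec\beta$.
  \end{enumerate}
  The ball $B_\alpha$ lies within distance $3t$ of $y$, so requests of
  the first kind give (P1). By (iii), a request $(\beta,U)$ with
  $U\subset U_\beta$ is admissible on a set of stages belonging to
  $\mathcal U$. It is therefore served, which gives (P2). Property (P3)
  follows from (i) and \eqref{eq:lead}.

  \medskip\noindent\emph{The game.}
  Associate with each infinite branch the vector $\nu$ that equals
  $w_\xi$ at the nodes $\xi\geq0$ of the branch and vanishes elsewhere.
  Let $\Sigma$ consist of all pairs $(z^*,\nu)$ such that $\nu$ comes
  from an infinite branch and $z^*\in F(U_\xi)$ for every $\xi$ on that
  branch. Then $f(x,j(x))\leq\sup_\xi\phi_\xi(x)$ for all $x$.

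  Let $O\subset X$ be open and let $O_1,O_2,\dots$ be dense open subsets
  of $X$. We must find a point of $N$ in $O\cap\bigcap_nO_n$. By (P1),
  choose $\beta_1$ with $B_{\beta_1}\subset O\cap O_1$. We describe a
  strategy for the second player in the Banach--Mazur game on
  $U_{\beta_1}$. Suppose that $\beta_n$ is defined and that the first
  player chooses $V_n\subset U_{\beta_n}$. Take a child $\alpha_n$ of
  $\beta_n$ as in (P2), with $V=V_n$. Then use (P1) to find
  $\beta_{n+1}>\alpha_n$ with
  \[
  B_{\beta_{n+1}}\subset O_{n+1}\cap\operatorname{int}B_{\alpha_n}.
  \]
  By (P3), $\alpha_n\prec\beta_{n+1}$. Hence
  $U_{\beta_{n+1}}\subset V_n$, and the second player answers with this
  set.

  Since $Z_0\cap U_{\beta_1}$ is nonmeager, some play following this
  strategy has a point $z\in Z_0\cap\bigcap_nU_{\beta_n}$. The balls
  $B_{\beta_n}$ of that play decrease to a point
  $x\in O\cap\bigcap_nO_n$. The nodes $\beta_n$ lie on an infinite
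  branch; let $\nu$ be its vector. For every $z^*\in F(z)$ we have
  $(z^*,\nu)\in\Sigma$. By \eqref{eq:lead}, \eqref{eq:path} and (iii),
  \begin{align*}
    \sup_\xi\phi_\xi(x)
    &\leq\phi_{\beta_n}(x)+w_{\beta_n}\normq{j(x)}\\
    &\leq\inner{x}{z^*}+\sum_\alpha\nu_\alpha j_\alpha(x)^2
    +\eta_{\beta_n}+2r_{\beta_n}+w_{\beta_n}\normq{j(x)}.
  \end{align*}
  The last three terms tend to $0$. So every pair $(z^*,\nu)$ with
  $z^*\in F(z)$ attains $f(x,j(x))$. As $F(z)$ has at least two points,
  $x\in N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
  That item 3 implies items 1 and 4 is Stegall's argument, which we
  recall. Let $Y$ be $X$ or $X\times\ell_2(\kappa)$. A maximal monotone
  operator on $Y$ is a locally bounded norm-to-weak$^*$ usco on the
  interior of its domain, and so is the subdifferential of a continuous
  convex function \cite{Phelps}. Locally meager sets are meager. It
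  therefore suffices to treat a bounded monotone usco $T$ on an open
  ball of $Y$. Such a ball is a Baire space of weight $\kappa$.

  Take a minimal usco $F\subset T$. Its component in $X^*$ is
  generically single-valued by item 3. Its component in
  $\ell_2(\kappa)$, if present, is generically single-valued by (M),
  because $\ell_2(\kappa)$ is Asplund. Suppose that $F(y)=\{y^*\}$, and
  let $z^*\in T(y)$ and $e\in Y$. For small $t>0$ choose
  $y_t^*\in F(y+te)$. Then $\inner{e}{y_t^*-z^*}\geq0$, and
  $y_t^*\to y^*$ weak$^*$ as $t\downarrow0$. Since $e$ is arbitrary,
  $z^*=y^*$. Thus $T$ is single-valued wherever $F$ is.

  The implication $1\Rightarrow2$ is trivial. For the remaining ones,
  assume that item 3 fails. We show that items 4 and 2 fail.

  Item 3 also fails for the $\ell_2$-sum $Y=X\times\ell_2(\kappa)$.
  Apply Lemma~\ref{lm:tree} to $Y$, using the unit vectors $e_\alpha$ of
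  $\ell_2(\kappa)$, the subspaces
  $X\times\overline{\operatorname{span}}\{e_\beta\;|\;\beta<\alpha\}$,
  and the linear map $j(x,u)=u$. The function $y\mapsto f(y,j(y))$ is
  continuous and convex. At each point of $N$ it is touched from below
  by two smooth convex functions with different derivatives. Hence $Y$
  is not weak Asplund, and item 4 fails.

  For item 2 we work in $X$ itself, with a nonlinear $j$. Let
  $(v_\alpha)_{\alpha<\kappa}$ be dense in $X$. Put $X_0=\{0\}$, and
  take closures of unions at limit ordinals. For $\alpha<\kappa$ the
  space $X_\alpha$ will be generated by fewer than $\kappa$ vectors, and
  so will be proper. By Riesz's lemma choose $e_\alpha$ with
  $\dist(e_\alpha,X_\alpha)=1$ and $\norm{e_\alpha}\leq3/2$, and let
  $X_{\alpha+1}=X_\alpha+\operatorname{span}\{e_\alpha,v_\alpha\}$. Then
  $X_\kappa=X$. Define
  \[
  P_\alpha(x)=\dist(x,X_\alpha),\qquad
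  j_\alpha(x)=P_\alpha(x)-P_{\alpha+1}(x)\geq0.
  \]
  The function $\alpha\mapsto P_\alpha(x)$ is continuous on $[0,\kappa]$
  and decreases from $\norm{x}$ to $0$. Therefore
  $P_\alpha(x)=\sum_{\beta\geq\alpha}j_\beta(x)$, and $j$ is a
  $2$-Lipschitz map into $c_0(\kappa)$. Condition (a) of
  Lemma~\ref{lm:tree} is immediate. Condition (b) holds because, for
  $x\in X_\beta$ and $\beta<\alpha$,
  \[
  t\leq P_{\beta+1}(x+te_\alpha)\leq P_\beta(x+te_\alpha)\leq3t/2.
  \]
  Let $\Sigma$, $f$ and $N$ be given by that lemma.

  Let $C$ be the Banach space of continuous functions on $[0,\kappa]$
  that vanish at $\kappa$. Its dual is $\ell_1(\kappa)$, with unit
  vectors $\delta_\alpha$. Define bounded linear maps
  $\Delta:C\to c_0(\kappa)$, $\tau:\ell_1(\kappa)\to C$ and
  $W:\ell_1(\kappa)\to\ell_1(\kappa)$ by
  \[
  (\Delta p)_\alpha=p_\alpha-p_{\alpha+1},\quad
  (\tau a)_\alpha=\sum_{\beta\geq\alpha}a_\beta,\quad
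  Wa=\sum_\alpha a_\alpha(4\delta_\alpha+2\delta_{\alpha+1}).
  \]
  Since $\norm{W-4I}\leq2$, the map $W$ is invertible. By
  \eqref{eq:tail},
  \[
  \inner{\tau a}{Wa}=3\Big(\sum_\alpha a_\alpha\Big)^2
  +\sum_\alpha a_\alpha^2\geq0.
  \]
  So $L=\tau W^{-1}:C^*\to C$ satisfies $\inner{Ln}{n}\geq0$ for all
  $n\in C^*$. The function
  \[
  \Phi(x,p)=f(x,\Delta p)
  +6\max_{\alpha\leq\kappa}\big(P_\alpha(x)-p_\alpha\big)
  \]
  is convex on $X\times C$ and bounded on bounded sets. Note that the
  maximum is nonnegative, as the index $\alpha=\kappa$ shows.

  Apply Lemma~\ref{lm:vi} to $E=X^*\times C^*$, with its weak$^*$
  topology, and to
  \begin{gather*}
  b(x^*,n)=x^*,\qquad c(x^*,n)=\Phi^*(x^*,-n),\qquad\M=\{c<\infty\},\\
  \Gamma((x^*,n),(y^*,n'))=\inner{Ln}{n'}.
  \end{gather*}
  The hypotheses hold because $\Phi^*$ is weak$^*$ lower semicontinuous
  and grows faster than linearly. We obtain an operator $T$ of type NI
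  with domain $X$. For $x^{**}=x$, inequality \eqref{eq:vi} says that
  $(x,Ln)$ is a subgradient of $\Phi^*$ at $(x^*,-n)$. Hence
  \begin{equation}
    \label{eq:member}
    (x^*,-n)\in\partial\Phi(x,Ln)\quad\Longrightarrow\quad x^*\in T(x).
  \end{equation}

  Let $x\in N$ with $\norm{x}<1$. Put $a=j(x)$ and $n=Wa$, so that
  $Ln=P(x)$. Let $(z^*,\nu)\in\Sigma$ attain $f(x,a)$, and define
  \[
  \omega=\sum_\alpha a_\alpha
  \big((4+2\nu_\alpha)\delta_\alpha+(2-2\nu_\alpha)\delta_{\alpha+1}\big).
  \]
  Then $\omega\geq0$ and $\norm{\omega}_1=6\norm{x}\leq6$. Let $u^*$ be a
  subgradient at $x$ of the continuous convex function
  $y\mapsto\inner{P(y)}{\omega}$. It can be chosen independently of
  $z^*$. For $(y,p)\in X\times C$, the inequality
  $s^2\geq a_\alpha^2+2a_\alpha(s-a_\alpha)$ gives
  \[
  f(y,\Delta p)\geq f(x,a)+\inner{y-x}{z^*}+\inner{p-P(x)}{\omega-n},
  \]
  while
  \[
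  6\max_{\alpha\leq\kappa}\big(P_\alpha(y)-p_\alpha\big)
  \geq\inner{P(y)-p}{\omega}
  \geq\inner{y-x}{u^*}+\inner{P(x)-p}{\omega}.
  \]
  Adding these, and using $\Phi(x,P(x))=f(x,a)$, we get
  $(z^*+u^*,-n)\in\partial\Phi(x,Ln)$. By \eqref{eq:member},
  $z^*+u^*\in T(x)$. Since $x\in N$, two different $z^*$ are available
  with the same $\nu$, and hence with the same $u^*$. So $T$ is
  multivalued on the nonmeager set $\{x\in N\;|\;\norm{x}<1\}$, and
  item 2 fails. The four items are therefore equivalent.

  The last assertion follows from item 3. For $X\times X$, consider the
  two components of a minimal usco. For a closed subspace $Y$ and a
  minimal usco $F$ into $B_{Y^*}$, take a minimal usco $F'$ contained in
  the usco
  \[
  z\mapsto\{x^*\in B_{X^*}\;|\;x^*|_Y\in F(z)\}.
  \]
  By the minimality of $F$, restricting the values of $F'$ to $Y$ gives
  back $F$. So $F$ is single-valued wherever $F'$ is.
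\end{proof}

\end{document}
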